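\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{warning}[theorem]{Warning}
\newtheorem{maintheorem}{Theorem}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\h}{\mathfrak h}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GK}{GKdim}

\title{The Beem--Peelaers--Rastelli finiteness conjecture\\ via dual filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beem, Peelaers and Rastelli predicted that even short star-products on a
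hyperk\"ahler cone depend on finitely many parameters. Etingof and Stryker
proved this for nondegenerate star-products. We show that without
nondegeneracy it is false when the quantization is allowed to vary: the cone
$\C^2/\Z_{12}$ carries families of even short star-products of every
dimension. For a fixed quantization, we prove the prediction for covers of
nilpotent orbits, for hypertoric cones with a symplectic resolution, and for
the quotients $(\h\oplus\h^*)/W$. We also show that it fails for a fixed
quantization once evenness is dropped.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper asks how many short star-products a conical symplectic singularity
can carry. The answer is known for those that come from nondegenerate twisted
traces. We introduce a description that covers all of them, and use it to
construct large families and to prove finiteness theorems.

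\subsection{Short star-products}

Let $X$ be a conical symplectic singularity. We write
$R=\C[X]=\bigoplus_{n\geqslant0}R_n$ and assume that the Poisson bracket has
degree $-2$. A \emph{star-product} on $R$ is an associative product
\[
 a*b=ab+C_1(a,b)+C_2(a,b)+\cdots,
\]
where $C_j$ has degree $-2j$ and $C_1(a,b)-C_1(b,a)=\{a,b\}$. It is
\emph{short} if $C_j(a,b)=0$ for $j>\min(\deg a,\deg b)$, and \emph{even} if
$C_j(a,b)=(-1)^jC_j(b,a)$. The filtered algebra $(R,*)$ is called its
\emph{quantization}.

Even short star-products were introduced by Beem, Peelaers and Rastelli
\cite{BPR}. They describe a protected part of the operator product expansion of
a three-dimensional $\mathcal N=4$ superconformal field theory. The
quantizations of $X$ form a finite-dimensional space \cite{L2}, but each
of them comes from an infinite-dimensional space of star-products. Shortness
and evenness are expected to remove nearly all of this freedom.

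\subsection{Twisted traces}

A short star-product is \emph{nondegenerate} if the constant term of $a*b$ is a
nondegenerate bilinear form on $R$. By an observation of Kontsevich, such
products correspond to nondegenerate twisted traces on the quantization
\cite[Proposition 3.3]{ES}. Etingof and Stryker deduced that nondegenerate
short star-products on a hyperk\"ahler cone, even or not, depend on finitely
many parameters \cite{ES}.

For Kleinian singularities these traces have been studied in detail, in type
$A$ by Etingof, Klyuev, Rains and Stryker \cite{EKRS} and in type $D$ by Klyuev
and Vulakh \cite{KV}. Friedman and Webster described the degenerate twisted
traces in type $A$ \cite{FW}. A degenerate trace need not determine a
star-product, however, so these results leave the degenerate products
uncontrolled.

\subsection{The finiteness conjecture}

By a \emph{family of dimension $d$} we mean a collection of star-products whose
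structure constants are rational functions on an irreducible $d$-dimensional
variety, and whose members are defined and pairwise distinct away from
countably many hypersurfaces. A class of star-products \emph{depends on
finitely many parameters} if the families in it have bounded dimension. The
prediction of Beem, Peelaers and Rastelli has two forms.

\begin{conjecture}[{\cite[Section 1]{BPR}, \cite[Section 1]{ES}}]\label{conj}
Let $X$ be a hyperk\"ahler cone.
\begin{enumerate}
\item[(a)] The even short star-products on $R$ depend on finitely many
parameters.
\item[(b)] For every quantization $A$, the even short star-products with
quantization $A$ depend on finitely many parameters.
\end{enumerate}
\end{conjecture}

Form (b) is the one suggested by the computations of \cite{BPR}. Form (a) is
the one proved in \cite{ES} for nondegenerate products. Since quantizations
have finitely many parameters, one might expect the two forms to be
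interchangeable. We show that they differ already for Kleinian singularities.

\begin{maintheorem}[Section \ref{ssec:even}]\label{thm:even}
Let $k\geqslant12$ be even. For every $m\geqslant1$, the cone $\C^2/\Z_k$
carries a family of even short star-products of dimension $m$. Hence
Conjecture~\ref{conj}(a) is false.
\end{maintheorem}

For form (b) we have a general criterion. Call $h\in R_2$ \emph{bounded} if,
for each $n$, all eigenvalues of $\{h,-\}$ on $R_n$ lie in the real interval
$[-n,n]$. Call $f\in R_p$ \emph{extremal} if $\{h,f\}=pf$ for some bounded
$h$.

\begin{maintheorem}[Section \ref{ssec:criterion}]\label{thm:criterion}
Let $A$ be a quantization of a conical symplectic singularity. Assume that:
\begin{enumerate}
\item $R$ is finite over the subalgebra generated by $R_2$ and the extremal
elements;
\item $A$ has finite length as a bimodule over itself.
\end{enumerate}
Then there is an integer $n_0$ such that two even short star-products with
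quantization $A$ coincide as soon as they agree on $R_i\times R_j$ for all
$i+j\leqslant n_0$. In particular, these products depend on finitely many
parameters.
\end{maintheorem}

\begin{maintheorem}[Section \ref{ssec:examples}]\label{thm:examples}
The assumptions of Theorem~\ref{thm:criterion} hold for every quantization of
each of the following cones:
\begin{enumerate}
\item the affinization of a finite connected cover of a nilpotent orbit in a
semisimple Lie algebra;
\item a hypertoric cone admitting a symplectic resolution;
\item $(\h\oplus\h^*)/W$, where $W\subset GL(\h)$ is a complex reflection
group.
\end{enumerate}
Hence Conjecture~\ref{conj}(b) is true for these cones.
\end{maintheorem}

The list contains the minimal nilpotent orbits and the Kleinian singularities
of type $A$, which are the main examples of \cite{BPR}. In contrast with the
nondegenerate case, evenness cannot be omitted.

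\begin{maintheorem}[Section \ref{ssec:noneven}]\label{thm:noneven}
Let $k\geqslant3$, and let $A_P$ be the quantization of $\C^2/\Z_k$ attached to
a monic polynomial $P$ of degree $k$ as in Section~\ref{ssec:GWA}. If the roots
of $P$ are not all congruent modulo $\Z$, then the short star-products with
quantization $A_P$ contain families of every dimension.
\end{maintheorem}

\begin{warning}
We do not prove Conjecture~\ref{conj}(b) for all cones. For example,
assumption~(1) fails for the Kleinian singularities of types $D$ and $E$.
\end{warning}

\subsection{Approach}

The trace of a star-product is the projection onto $R_0$. We keep the
projections onto all the $R_n$. They give a filtered sub-bimodule $N$ of the
linear dual $A^*$, which we call a \emph{dual filtration}. In the nondegenerate
case $N$ is generated by the trace, and one recovers Kontsevich's construction.

Dual filtrations can be assembled one layer at a time along a chain of ideals
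of $A$. For Theorem~\ref{thm:even} we use three layers. Two are supplied by
traces. The middle one is finite-dimensional, and the conditions on it are weak
enough to leave many free parameters.

For Theorem~\ref{thm:criterion}, evenness confines each step of $N$ to a fixed
finite-dimensional space. A two-sided dimension estimate then shows that $N$ is
generated by finitely many steps.

\subsection{Further directions}

The main remaining question is whether assumption~(1) can be removed. It is
used only in Proposition~\ref{prop:confine}. Assumption~(2) holds whenever $X$
has a conical symplectic resolution \cite{L1,L2}, so another proof of that
proposition would give Conjecture~\ref{conj}(b) for all such cones. We have not
tried to find the least $k$ for which Theorem~\ref{thm:even} holds.

\section{Splittings and dual filtrations}\label{sec:dual}

The results of this section hold over any field containing $\C$.

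\subsection{Splittings}

A \emph{quantization} is a filtered algebra $A=\bigcup_nA_{\leqslant n}$ with a
graded Poisson isomorphism $\gr A\simeq R$ and a filtered involutive
automorphism $s$ that induces $(-1)^n$ on $R_n$. A \emph{splitting} is an
$s$-stable decomposition $A=\bigoplus_nA_n$ with
$A_{\leqslant n}=A_0\oplus\cdots\oplus A_n$. It identifies $A$ with $R$ and so
defines a star-product. Every star-product with quantization $A$ arises in this
way \cite[Section 2.2]{ES}. We call a splitting short or even if its
star-product is.

A filtered automorphism of $A$ commuting with $s$ is determined by its action
on $\gr A$ \cite[Section 2.4]{ES}. Therefore distinct splittings of $A$ give
distinct star-products.

\subsection{Dual filtrations}

We make $A^*$ into a bimodule by $(a\varphi b)(u)=\varphi(bua)$. Annihilators
for the pairing of $A$ with $A^*$ are denoted by $\perp$. For ideals
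$J\subset I$ we put $I_{\leqslant n}=I\cap A_{\leqslant n}$ and
$(I/J)_{\leqslant n}=I_{\leqslant n}/J_{\leqslant n}$.

\begin{definition}
Let $J\subset I$ be $s$-stable two-sided ideals. A \emph{dual filtration for
$I/J$} is an increasing sequence of $s$-stable subspaces $N_n\subset J^\perp$,
$n\geqslant0$, such that:
\begin{enumerate}
\item[(D1)] restriction $N_n\to\bigl((I/J)_{\leqslant n}\bigr)^*$ is bijective;
\item[(D2)] $A_{\leqslant p}N_n+N_nA_{\leqslant p}\subset N_{n+p}$ for all
$n,p$.
\end{enumerate}
We write $N=\bigcup_nN_n$. If $I=A$ and $J=0$, we speak of a dual filtration
for $A$.
\end{definition}

\begin{proposition}\label{prop:bijection}
Short splittings of $A$ are in bijection with dual filtrations for $A$, by the
formulas
\[
 N_n=(A_{>n})^\perp,\qquad A_n=A_{\leqslant n}\cap N_{n-1}^\perp .
\]
Here $A_{>n}=\bigoplus_{j>n}A_j$ and $N_{-1}=0$.
\end{proposition}

\begin{proof}
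For any splitting, the first formula gives an increasing $s$-stable sequence
satisfying (D1). Conversely, for such a sequence the spaces $N_n^\perp$ are
decreasing complements to the spaces $A_{\leqslant n}$. So the second formula
defines a splitting. We have $A_{>n}\subset N_n^\perp$, and equality holds
because both are complements to $A_{\leqslant n}$. Thus the formulas are
mutually inverse. Finally, shortness means that
\[
 A_{\leqslant p}A_{>n+p}+A_{>n+p}A_{\leqslant p}\subset A_{>n}
\]
for all $n,p$, and this is (D2).
\end{proof}

\begin{lemma}\label{lem:even}
Let $N_\bullet$ correspond to a short splitting.
\begin{enumerate}
\item[(a)] Let $\sigma$ be a filtered anti-automorphism of $A$ that induces
$\ii^n$ on $R_n$. If every $N_n$ is $\sigma$-stable, then the splitting is
even.
\item[(b)] Suppose that the splitting is even, that $p\geqslant2$ is even, and
that $a\in A_{\leqslant p}$ is $s$-invariant. Then
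$[a,N_n]\subset N_{n+p-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each $A_n$ is $\sigma$-stable, so $\sigma$ acts on it by $\ii^n$. Now
compare the homogeneous components of $\sigma(a*b)=\sigma(b)*\sigma(a)$.

(b) We have $a\in A_p\oplus A_{\leqslant p-2}$, so by (D2) we may assume that
$a\in A_p$. By induction on $n$, it suffices to treat a functional $\varphi$
that vanishes on all $A_j$ with $j\neq n$. Then $[a,\varphi]\in N_{n+p}$. Its
value on $u\in A_{n+p}$ is $\varphi\bigl(C_p(u,a)-C_p(a,u)\bigr)=0$, and it
vanishes on $A_{n+p-1}$ by parity.
\end{proof}

\subsection{Layers}

\begin{lemma}\label{lem:glue}
Let $A=I_0\supset I_1\supset\cdots\supset I_r=0$ be $s$-stable ideals, and let
$N^j_\bullet$ be a dual filtration for $I_{j-1}/I_j$. Then the sums
$N_n=\sum_jN^j_n$ are direct and form a dual filtration for $A$.
\end{lemma}

\begin{proof}
Condition (D2) passes to sums. Filter $A_{\leqslant n}$ by the spaces
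$(I_j)_{\leqslant n}$. Since $N^j_n$ kills $I_j$, the pairing of
$\bigoplus_jN^j_n$ with $A_{\leqslant n}$ is block triangular. Its diagonal
blocks are invertible by (D1).
\end{proof}

The next lemma is Kontsevich's construction applied to one layer.

\begin{lemma}\label{lem:trace}
Suppose that $s=1$. Let $J\subset I$ be ideals and let $T\in J^\perp$ be a trace
on $A$. If the form $T(uv)$ is nondegenerate on every $(I/J)_{\leqslant n}$,
then $N_n=I_{\leqslant n}T$ is a dual filtration for $I/J$. If a filtered
anti-automorphism $\sigma$ preserves $I$ and $T$, then it preserves each $N_n$.
\end{lemma}

\begin{proof}
We have $aT=Ta$ for all $a$, which gives (D2). The map $a\mapsto aT$ takes
$(I/J)_{\leqslant n}$ onto $N_n$, and its composite with restriction is
bijective. This gives (D1). Finally, $(aT)\circ\sigma=\sigma^{-1}(a)T$.
\end{proof}

\subsection{A dimension estimate}

\begin{lemma}\label{lem:estimate}
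Let $N_\bullet$ be a dual filtration for $A$ and let $\Phi\subset N_m$ be a
subspace. Let $L\subset N$ be a left submodule that contains $\Phi$ and
satisfies $L^\perp=(A\Phi)^\perp$. Then for all $n$
\[
 \dim A_{\leqslant n-m}\Phi\ \leqslant\ \dim(L\cap N_n)\ \leqslant\
 \dim A_{\leqslant n+m}\Phi .
\]
\end{lemma}

\begin{proof}
The first inequality follows from (D2). By (D1),
\[
 \dim(L\cap N_n)\leqslant
 \dim A_{\leqslant n}/(A_{\leqslant n}\cap L^\perp).
\]
Suppose that $u\in A_{\leqslant n}$ is killed by $A_{\leqslant n+m}\Phi$, and
let $\varphi\in\Phi$. The functional $\varphi u$ lies in $N_{n+m}$. It vanishes
on $A_{\leqslant n+m}$, because $(\varphi u)(a)=(a\varphi)(u)$. By (D1) it is
zero. Hence $(a\varphi)(u)=0$ for all $a\in A$, so $u\in L^\perp$. The second
inequality follows.
\end{proof}

\section{Kleinian singularities and proofs of Theorems \ref{thm:even},
\ref{thm:noneven}}

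\subsection{Evaluation functionals}\label{ssec:GWA}

Let $R=\C[x,y,z]/(xy-z^k)$, with $\deg x=\deg y=k$ and $\deg z=2$. This is the
algebra of functions on $\C^2/\Z_k$. A monic polynomial $P$ of degree $k$
defines a quantization $A=A_P$ with relations
\[
 [z,x]=x,\quad [z,y]=-y,\quad xy=P(z-\tfrac12),\quad yx=P(z+\tfrac12).
\]
For $l\in\Z$ and $f\in\C[\zeta]$, put
\[
 u_l(f)=x^lf(z+\tfrac l2)\ \ (l\geqslant0),\qquad
 u_l(f)=y^{-l}f(z+\tfrac l2)\ \ (l\leqslant0).
\]
We say that $u_l(f)$ has \emph{weight} $l$. The elements $u_l(\zeta^j)$ with
$k|l|+2j\leqslant n$ form a basis of $A_{\leqslant n}$. In particular, it
suffices to check (D2) for multiplication by $x$, $y$ and $z$.

For $t\in\C$, let $\delta_{l,t}\in A^*$ send $u_l(f)$ to $f(t)$ and vanish in
all other weights. We call each of the four operators of left or right
multiplication by $x$ or $y$ a \emph{move}.

\begin{lemma}\label{lem:moves}
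We have $z\delta_{l,t}=(t-\frac l2)\delta_{l,t}$ and
$\delta_{l,t}z=(t+\frac l2)\delta_{l,t}$. For each move and each $l$ there are
$l'=l\pm1$ and $\epsilon=\pm1$ such that the move acts by
\[
 \delta_{l,t}\longmapsto
 \begin{cases}
 \delta_{l',\,t+\epsilon/2}&\text{if }|l'|<|l|,\\[2pt]
 P\bigl(t+\epsilon\frac{|l|+1}2\bigr)\,\delta_{l',\,t+\epsilon/2}
   &\text{if }|l'|>|l|.
 \end{cases}
\]
\end{lemma}

\begin{proof}
The relations give $u_l(f)z=u_l((\zeta-\frac l2)f)$ and
$zu_l(f)=u_l((\zeta+\frac l2)f)$. They also give
\begin{align*}
 xu_l(f)&=u_{l+1}\bigl(f(\zeta-\tfrac12)\bigr), &
 yu_l(f)&=u_{l-1}\bigl(P(\zeta+\tfrac l2)f(\zeta+\tfrac12)\bigr),\\
 u_l(f)x&=u_{l+1}\bigl(f(\zeta+\tfrac12)\bigr), &
 u_l(f)y&=u_{l-1}\bigl(P(\zeta-\tfrac l2)f(\zeta-\tfrac12)\bigr),
\end{align*}
for $l\geqslant0$ in the first column and $l\geqslant1$ in the second. The
anti-automorphism that fixes $z$ and exchanges $x$ with $y$ sends $u_l(f)$ to
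$u_{-l}(f)$, and gives the remaining cases. Now take transposes.
\end{proof}

It is convenient to picture $\delta_{l,t}$ as the segment with endpoints
$t\pm\frac{|l|+1}2$. A move shortens or lengthens this segment by one at one
end. A lengthening is weighted by the value of $P$ at the old endpoint.

Let $a,b$ be roots of $P$ with $b-a\in\Z_{>0}$, and put
\[
 Z_l(a,b)=\bigl\{a+j+\tfrac{|l|+1}2\ \big|\ j\in\Z,\
 0\leqslant j<b-a-|l|\bigr\}.
\]
The corresponding segments are those inside $[a,b]$ with endpoints in $a+\Z$.
Since $P(a)=P(b)=0$, the functionals $\delta_{l,t}$ with $t\in Z_l(a,b)$ span a
sub-bimodule $B(a,b)\subset A^*$.

We record two more consequences of the relations. First,
\begin{equation}\label{eq:product}
 u_{-l}(g)\,u_l(f)=(gfP_l)(z+\tfrac l2),\qquad
 P_l(\zeta)=\prod_{j=1}^{|l|}P\bigl(\zeta+j-\tfrac{|l|+1}2\bigr).
\end{equation}
Second, a functional $T$ supported in weight $0$ is a trace if and only if
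\begin{equation}\label{eq:trace}
 T\bigl(g(z-\tfrac12)\bigr)=T\bigl(g(z+\tfrac12)\bigr)
 \qquad\text{for all polynomials $g$ divisible by $P$}.
\end{equation}
Indeed, it suffices to test commutators with $x$, $y$ and $z$. Those of weight
$0$ are exactly the differences $g(z-\frac12)-g(z+\frac12)$. Compare
\cite{EKRS}.

\subsection{Proof of Theorem \ref{thm:even}}\label{ssec:even}

Let $k\geqslant12$ be even, so that $s=1$. Put $D=4m+1$ and
\[
 P(z)=z^{k-10}\Bigl(z^2-\frac{D^2}4\Bigr)\prod_{j=1}^4\bigl(z^2-j^2D^2\bigr).
\]
As $P$ is even, the formulas $\sigma(z)=-z$, $\sigma(x)=\ii^kx$,
$\sigma(y)=\ii^ky$ define an anti-automorphism of $A_P$. It induces $\ii^n$ on
$R_n$, and
\begin{equation}\label{eq:sigma}
 \sigma\bigl(u_l(f)\bigr)=\ii^{k|l|}\,u_l\bigl(f(-\zeta)\bigr).
\end{equation}

Call the four intervals $\pm(D,2D)$ and $\pm(3D,4D)$ \emph{outer}. The
polynomial $P$ is negative on each of them. Let $Z_l^{\rm out}$ be the union of
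the four corresponding sets $Z_l(a,b)$, and let
$Z_l^{\rm mid}=Z_l(-\frac D2,\frac D2)$. These two sets are disjoint, and each
is symmetric about $0$. Put
\[
 q_l=\prod_{t\in Z_l^{\rm out}}(\zeta-t),\qquad
 q_l'=q_l\prod_{t\in Z_l^{\rm mid}}(\zeta-t),
\]
\[
 I_1=\bigoplus_lu_l\bigl(q_l\C[\zeta]\bigr),\qquad
 I_2=\bigoplus_lu_l\bigl(q_l'\C[\zeta]\bigr).
\]
Each of $I_1,I_2$ is the annihilator of a sum of bimodules $B(a,b)$, hence a
two-sided ideal. Both are $\sigma$-stable by \eqref{eq:sigma}. We construct
$\sigma$-stable dual filtrations for $A/I_1$, $I_1/I_2$ and $I_2$.

\subsubsection{The layer $A/I_1$}

Let $T=\sum_{t\in Z_0^{\rm out}}\delta_{0,t}$. It is $\sigma$-invariant and
kills $I_1$. An outer interval $(a,b)$ contributes $g(b)-g(a)=0$ to the
difference of the two sides of \eqref{eq:trace}, so $T$ is a trace.

If $t\in Z_0(a,b)$ and $t+\frac l2\notin Z_l(a,b)$, then $P_l(t+\frac l2)$ has
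a factor $P(a)$ or $P(b)$. Therefore \eqref{eq:product} gives
\[
 T\bigl(u_{-l}(g)u_l(f)\bigr)=\sum_{t\in Z_l^{\rm out}}P_l(t)\,g(t)f(t).
\]
Each $P_l(t)$ in this sum is a product of $|l|$ values of $P$ in the interior
of an outer interval, so it has sign $(-1)^l$. Take for $g$ the polynomial with
coefficients conjugate to those of $f$. Then the sum is nonzero unless $q_l$
divides $f$. So $T(uv)$ is nondegenerate on each $(A/I_1)_{\leqslant n}$, and
Lemma~\ref{lem:trace} gives a $\sigma$-stable dual filtration $N^1_\bullet$.

\subsubsection{The layer $I_2$}

Here we use an integral trace of the kind studied in \cite{EKRS}. Let $T'$ be
supported in weight $0$, with
\[
 T'\bigl(f(z)\bigr)=\frac1{\ii}\int_{\ii\mathbb R}\frac{f(z)\,dz}{\cos^2\pi z}.
\]
It is $\sigma$-invariant. The two sides of \eqref{eq:trace} are the integrals
of $g(w)/(\ii\sin^2\pi w)$ over the lines
$\operatorname{Re}w=\mp\frac12$. They are equal by Cauchy's theorem, since
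$w^2$ divides $g$. So $T'$ is a trace.

Apply $T'$ to \eqref{eq:product} and move the contour to
$\operatorname{Re}z=-\frac l2$. In the closed strip between the two contours,
every pole of $1/\cos^2\pi z$ is a zero of $P_l(z+\frac l2)$ of order at least
two. We obtain
\[
 T'\bigl(u_{-l}(g)u_l(f)\bigr)=\int_{\mathbb R}g(\ii\xi)f(\ii\xi)\,
 \frac{P_l(\ii\xi)}{\cos^2\pi(\ii\xi-\frac l2)}\,d\xi .
\]
The last fraction is real and of constant sign for $\xi\neq0$. Indeed, its
denominator is $\cosh^2\pi\xi$ or $-\sinh^2\pi\xi$. In the numerator the
factors pair off as $P(\ii\xi+c)P(\ii\xi-c)=|P(\ii\xi+c)|^2$. For odd $l$ the
factor $P(\ii\xi)$ remains, and it has constant sign because $P$ is even with
real roots.

Given $0\neq f\in q'_l\C[\zeta]$, take $g(\zeta)=\overline{f(-\bar\zeta)}$. It
has the same degree as $f$, it is divisible by $q_l'$, and $gf=|f|^2$ on the
imaginary axis. So $T'(uv)$ is nondegenerate on each $(I_2)_{\leqslant n}$, and
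Lemma~\ref{lem:trace} gives a $\sigma$-stable dual filtration $N^3_\bullet$.

\subsubsection{The layer $I_1/I_2$}

This layer lives in the weights $|l|<D$. Since $\deg q_l=4(D-|l|)$, the element
$u_l(q_l)$ has degree
\[
 d_l=8D+(k-8)|l| .
\]
Thus $(I_1/I_2)_{\leqslant n}$ has a basis consisting of the classes of
$u_l(q_l\zeta^j)$ with $0\leqslant j<D-|l|$ and $d_l+2j\leqslant n$.

Partition $Z_l^{\rm mid}$ into \emph{blocks}, ordered by distance from $0$. For
$l\neq0$ the blocks are the sets $\{t,-t\}$. For $l=0$ they are
\[
 \{0\},\quad\{\pm1,\pm2\},\quad\{\pm3,\pm4\},\quad\dots,\quad
 \{\pm(2m-1),\pm2m\}.
\]
Fix parameters $\omega=(\omega_1,\dots,\omega_m)\in(\C^\times)^m$. Put
$w_0(\pm2j)=\omega_j$ for $1\leqslant j\leqslant m$, and $w_l(t)=1$ in all
other cases. For a block $S\subset Z_l^{\rm mid}$, let $p_S$ be the product of
$q_l$ and the factors $\zeta-t$ with $t$ in the earlier blocks. This polynomial
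is even or odd, and it has no zero in $S$. Define
\[
 \varphi_{S,a}=\sum_{t\in S}\frac{w_l(t)\,t^a}{p_S(t)}\,\delta_{l,t},
 \qquad 0\leqslant a<|S| .
\]
These form a basis of the span of the $\delta_{l,t}$ with $t\in S$. For fixed
$l$, list the functionals $\varphi_{S,a}$ first by block and then by $a$. For
$r\geqslant1$, let $\Phi_{l,r}$ be the span of the first $r$ of them, or of all
of them if $r>D-|l|$. Put
\[
 N^2_n=\sum_{d_l+2(r-1)\leqslant n}\Phi_{l,r}\ \subset\ I_2^\perp .
\]

\begin{proposition}\label{prop:middle}
For $\omega$ in a nonempty Zariski open set, $N^2_\bullet$ is a $\sigma$-stable
dual filtration for $I_1/I_2$.
\end{proposition}

\begin{proof}
By \eqref{eq:sigma}, each $\varphi_{S,a}$ is an eigenvector of $\sigma$. So
$N_n^2$ is $\sigma$-stable.

For (D1), list the polynomials $p_S\zeta^b$, $0\leqslant b<|S|$, in the same
order. The first $r$ of them span the same space as
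$q_l,q_l\zeta,\dots,q_l\zeta^{r-1}$. The functional $\varphi_{S,a}$ kills the
polynomials belonging to later blocks, and
\[
 \varphi_{S,a}\bigl(u_l(p_S\zeta^b)\bigr)=\sum_{t\in S}w_l(t)\,t^{a+b}.
\]
So (D1) says that the leading principal minors of finitely many such matrices
are nonzero. When all $\omega_j$ are positive, these matrices are positive
definite.

It remains to check (D2). By Lemma~\ref{lem:moves}, multiplication by $z$ on
either side sends $\Phi_{l,r}$ into $\Phi_{l,r+1}$, as required. For the moves,
let $U_{l,r}$ be the span of the $\delta_{l,t}$ with $t\in Z_l^{\rm mid}$ and
$2|t|\leqslant r$. A move sends $U_{l,r}$ into $U_{l',r+1}$, which is zero if
$|l'|=D$.

If $t$ is the largest point of a block, then that block and the earlier ones
contain $2t+1$ points in all. Blocks have at most two points for $l\neq0$ and
at most four for $l=0$, and the values of $2|t|$ for fixed $l$ have the same
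parity. Hence
\[
 U_{l,r-1}\subset\Phi_{l,r}\subset U_{l,r}\quad(l\neq0),\qquad
 U_{0,r-3}\subset\Phi_{0,r}\subset U_{0,r+2}.
\]
At most one of $l,l'$ is zero, so every move sends $\Phi_{l,r}$ into
$\Phi_{l',r+4}$. Since $d_{l'}\leqslant d_l+k-8$, we have
\[
 d_{l'}+2(r+3)\ \leqslant\ d_l+2(r-1)+k .
\]
Thus every move sends $N^2_n$ into $N^2_{n+k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:even}]
By Lemma~\ref{lem:glue}, the spaces $N_n=N_n^1\oplus N_n^2\oplus N_n^3$ form a
$\sigma$-stable dual filtration for $A_P$. By
Proposition~\ref{prop:bijection} and Lemma~\ref{lem:even}(a), they define an
even short star-product. The formulas of Proposition~\ref{prop:bijection} show
that its structure constants are rational in $\omega$.

The union of the spaces $N_n^2$ is $B(-\frac D2,\frac D2)$, which does not
depend on $\omega$. So $N_\bullet$ determines
$N_n^2=N_n\cap B(-\frac D2,\frac D2)$, and hence the flag $\Phi_{0,\bullet}$.
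For each block $S\subset Z_0^{\rm mid}$, this flag determines the line through
$\varphi_{S,0}$ modulo the earlier blocks. It therefore determines $\omega$.
Distinct parameters thus give distinct splittings, and so distinct
star-products.
\end{proof}

\begin{remark}
The spaces $A_n$ with $n\leqslant8D$ do not depend on $\omega$. The parameters
are therefore invisible in low-degree computations, and the integer $n_0$ of
Theorem~\ref{thm:criterion} cannot be chosen independently of $A$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:noneven}}\label{ssec:noneven}

Choose roots $a_1,a_2$ of $P$ such that $a_1-a_2\notin\Z$ and $P$ has no root
in $a_i+\Z_{>0}$ for $i=1,2$. For $l\in\Z$ and $j\geqslant0$, put
\[
 t^i_{l,j}=a_i+j+\tfrac{|l|+1}2,\qquad
 e^i_{l,j}=\prod_{c=1}^{|l|}P(a_i+j+c)\cdot\delta_{l,\,t^i_{l,j}}\neq0 .
\]
Fix a sequence of complex numbers $\omega_0,\omega_1,\dots$. Let $H_{l,j}$ be
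the plane spanned by $e^1_{l,j}$ and $e^2_{l,j}$, and let $L_{l,j}$ be the line
through $e^1_{l,j}+\omega_je^2_{l,j}$. Give $L_{l,j}$ the \emph{level}
$k|l|+4j$, and $H_{l,j}$ the level $k|l|+4j+2$. Let $N_n$ be the sum of all
these subspaces of level at most $n$. It is $s$-stable.

We check (D2) with Lemma~\ref{lem:moves}. The segment of $e^i_{l,j}$ has left
endpoint $a_i+j$.
\begin{itemize}
\item Multiplication by $z$ preserves $H_{l,j}$, so it raises levels by at
most $2$.
\item Lengthening at the right end sends $e^i_{l,j}$ to $e^i_{l',j}$. It sends
$L_{l,j}$ to $L_{l',j}$ and $H_{l,j}$ to $H_{l',j}$, so it raises levels
by~$k$.
\item Lengthening at the left end sends $H_{l,j}$ into $H_{l',j-1}$, or to zero
if $j=0$. It raises levels by at most $k-2$.
\item Shortening sends $H_{l,j}$ into $H_{l',j}$ or $H_{l',j+1}$. It raises
levels by at most $6-k$, and $6-k\leqslant k$.
\end{itemize}

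Condition (D1) is checked in each weight $l$, on the polynomials of degree less
than $r$. For fixed $l$ the points $t^i_{l,j}$ are distinct. If $r=2j$, the
condition holds by Lagrange interpolation. If $r=2j+1$, it says that
$e^1_{l,j}+\omega_je^2_{l,j}$ is nonzero on the polynomial
$\prod_{j'<j}(\zeta-t^1_{l,j'})(\zeta-t^2_{l,j'})$. This excludes one value of
$\omega_j$ for each $l$.

So each $\omega_j$ may be chosen, independently of the others, outside a
countable subset of $\C$. The dual filtration determines the lines $L_{0,j}$,
hence all the $\omega_j$. The structure constants are rational in these
parameters. Varying $d$ of them gives a family of dimension $d$. \qed

\section{Finiteness and proofs of Theorems \ref{thm:criterion},
\ref{thm:examples}}

\subsection{Confining the dual filtration}

\begin{proposition}\label{prop:confine}
Under assumption (1) of Theorem~\ref{thm:criterion}, there are
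finite-dimensional subspaces $E_0\subset E_1\subset\cdots\subset A^*$ such
that:
\begin{enumerate}
\item[(a)] $N_n\subset E_n$ for the dual filtration of every even short
splitting of $A$;
\item[(b)] $AE_nA$ is finitely generated as a left $A$-module.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose homogeneous elements $f_1,\dots,f_r$ of positive degree, each in $R_2$
or extremal, such that $R$ is finite over $\C[f_1,\dots,f_r]$. The square of an
extremal element is extremal, so we may assume that all the degrees are even.
Fix $n$.

\emph{Step 1.} We find lifts $a_j\in A$ of $f_j$ and monic polynomials $\chi_j$
of positive degree, independent of the splitting, with
$\chi_j(\ad a_j)N_n=0$.

Suppose that $f_j\in R_2$, and take any $s$-invariant lift $a_j$. By
Lemma~\ref{lem:even}(b), $\ad a_j$ preserves $N_n$, and the bijection (D1)
commutes with it. We take for $\chi_j$ the characteristic polynomial of
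$\ad a_j$ on $(A_{\leqslant n})^*$.

Otherwise $f_j\in R_p$ and $\{h,f_j\}=pf_j$ with $h$ bounded. Let $\hat h$ be
an $s$-invariant lift of $h$. Choose an $s$-invariant lift $a_j$ in the
generalized $p$-eigenspace of $\ad\hat h$. By the previous paragraph, the
eigenvalues of $\ad\hat h$ on $N_i$ lie in $[-i,i]$ for every $i$.
Lemma~\ref{lem:even}(b) gives
\[
 (\ad a_j)^eN_n\subset N_{n+e(p-2)} .
\]
The left side lies in the sum of the generalized eigenspaces with eigenvalue at
least $ep-n$. For $e=n+1$ this exceeds $n+e(p-2)$, so the left side is zero. We
take $\chi_j(t)=t^{n+1}$.

Let $E_n\subset A^*$ be the common kernel of the operators $\chi_j(\ad a_j)$.
Then (a) holds. The spaces $E_n$ increase, since each $\chi_j$ divides its
counterpart for $n+1$.

\emph{Step 2.} We show that $\dim E_n<\infty$ by the method of Etingof and
Schedler \cite{ESch}. Put $\xi_j=\{f_j,-\}$. The space $E_n$ is dual to
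$A/\sum_j\chi_j(-\ad a_j)A$, whose associated graded space is a quotient of
\[
 Q=R\Big/\sum_j\chi_j(-\xi_j)R .
\]
Embed $X$ in an affine space $V$, with ideal $I_X$, and extend the $\xi_j$ to
vector fields on $V$. Let $\mathcal D$ be the algebra of differential operators
on $V$. Then $Q=M\otimes_{\mathcal D}\C[V]$ for the right module
\[
 M=\mathcal D\Big/\Bigl(I_X\mathcal D+\sum_j\chi_j(-\xi_j)\mathcal D\Bigr).
\]
Its characteristic variety lies in the set of $(v,\eta)\in T^*V$ with $v\in X$
and $\eta(\xi_j(v))=0$ for all $j$.

The variety $X$ has finitely many symplectic leaves \cite{Ka}, and the map
$(f_1,\dots,f_r)$ is finite. So $X$ is a finite union of smooth locally closed
subvarieties $Y$, each inside a leaf, on which this map has injective
differential. At a point of $Y$, the vectors $\xi_j$ span a space of dimension
at least $\dim Y$. Hence the characteristic variety has dimension at most
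$\dim V$, and $M$ is holonomic. The space $Q$ is its top de Rham cohomology, so
it is finite-dimensional.

\emph{Step 3.} Let $\varphi\in E_n$, and filter $A\varphi A$ as a quotient of
$A\otimes A^{\rm op}$. The associated graded module is a quotient of
\[
 (R\otimes R)\big/\bigl((f_j\otimes1-1\otimes f_j)^{\deg\chi_j}:\
 1\leqslant j\leqslant r\bigr).
\]
This ring is finite over $R\otimes1$, because $R$ is finite over
$\C[f_1,\dots,f_r]$. Together with Step~2, this proves (b).
\end{proof}

\subsection{Finite generation}

In this subsection the ground field is any extension of $\C$. Let
$\widetilde A=\bigoplus_nA_{\leqslant n}\hbar^n$ be the Rees algebra. The ring
$R$ is Gorenstein \cite{Be}. Hence $\widetilde A$ is Auslander--Gorenstein and
Cohen--Macaulay \cite[Theorem 5.10]{Le}, and the following result applies to
it.

\begin{theorem}[{Gabber's maximality principle \cite[Theorem 2.19]{YZ}}]
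\label{thm:gabber}
Let $\mathcal Y$ be an $\widetilde A$-module all of whose nonzero finitely
generated submodules have Gelfand--Kirillov dimension $e$. Let
$\mathcal M\subset\mathcal Y$ be finitely generated. Then there is a largest
finitely generated submodule $\mathcal M'\subset\mathcal Y$ that contains
$\mathcal M$ and satisfies $\GK\mathcal M'/\mathcal M\leqslant e-2$.
\end{theorem}

We also recall multiplicities. If a finitely generated graded
$\widetilde A$-module has Gelfand--Kirillov dimension at most $d$ and Hilbert
series $H(t)$, its \emph{$d$-multiplicity} is the value of $(1-t)^dH(t)$ at
$t=1$. It is additive, and it vanishes exactly when the dimension is less than
$d$. It lies in $\frac1c\Z_{\geqslant0}$ for an integer $c$ depending only
on~$R$.

\begin{proposition}\label{prop:fg}
Suppose that $A$ has finite length as a bimodule. Let $N_\bullet$ be a dual
filtration for $A$ such that every finitely generated sub-bimodule of $N$ is
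finitely generated as a left module. Then
$\mathcal N=\bigoplus_nN_n\hbar^n$ is a finitely generated left
$\widetilde A$-module.
\end{proposition}

\begin{proof}
For $d\geqslant0$, let $L^d$ be the sum of the finitely generated left
submodules of $N$ of Gelfand--Kirillov dimension at most $d$. It is a
sub-bimodule. Put
\[
 \mathcal N^d=\bigoplus_n(L^d\cap N_n)\hbar^n .
\]
Since $\mathcal N^{\dim X}=\mathcal N$, it suffices to show that
$\mathcal N^0$ and each $\mathcal N^d/\mathcal N^{d-1}$ are finitely generated.

For a sub-bimodule $M\subset L^d$, the space $M^\perp$ is a two-sided ideal.
Choose a finitely generated sub-bimodule $M\subset L^d$ with $M^\perp$ minimal.
Then $M^\perp=(L^d)^\perp$. By hypothesis $M=A\Phi$ for some $m$ and some
subspace $\Phi\subset N_m$. So Lemma~\ref{lem:estimate} applies to $L^d$ and
$\Phi$. For $d=0$ it shows that $L^0$ is finite-dimensional, so $\mathcal N^0$
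is finitely generated.

Let $d\geqslant1$, and put
$\mathcal M=\widetilde A\,\Phi\hbar^m\subset\mathcal N^d$. By
Lemma~\ref{lem:estimate},
\[
 \dim(\mathcal N^d/\mathcal M)_n\ \leqslant\
 \dim A_{\leqslant n+m}\Phi-\dim A_{\leqslant n-m}\Phi\ =\ O(n^{d-1}).
\]
So the finitely generated graded submodules of $\mathcal N^d/\mathcal M$ have
dimension at most $d$ and bounded $d$-multiplicity. Replace $\mathcal M$ by the
preimage of one with the largest $d$-multiplicity. Now every finitely generated
submodule of $\mathcal N^d/\mathcal M$ has dimension at most $d-1$.

The module $\mathcal Y=\mathcal N^d/\mathcal N^{d-1}$ has no $\hbar$-torsion.
A nonzero finitely generated graded submodule of it specializes at $\hbar=1$ to
a nonzero submodule of $L^d/L^{d-1}$, which has dimension exactly $d$. So it has
dimension $d+1$. The same follows for submodules that are not graded, because
in a finitely generated graded module the largest submodule of dimension at
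most $d$ is graded.

Apply Theorem~\ref{thm:gabber} with $e=d+1$ to the image of $\mathcal M$ in
$\mathcal Y$. The resulting module $\mathcal M'$ contains every finitely
generated submodule of $\mathcal Y$. Hence $\mathcal Y=\mathcal M'$ is finitely
generated.
\end{proof}

\subsection{Proof of Theorem \ref{thm:criterion}}\label{ssec:criterion}

We say that $N_\bullet$ is \emph{generated in degrees at most $b$} if
\[
 N_n=\sum_{m\leqslant b}A_{\leqslant n-m}N_m\qquad\text{for all }n.
\]
By Propositions~\ref{prop:confine} and~\ref{prop:fg}, the dual filtration of
each even short splitting has this property for some $b$. We need a uniform
choice.

\begin{proposition}\label{prop:uniform}
Under the assumptions of Theorem~\ref{thm:criterion}, there is an integer $b$
such that the dual filtration of every even short splitting of $A$ is generated
in degrees at most $b$.
\end{proposition}

\begin{proof}
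Suppose not. For each $\nu\in\mathbb N$, choose such a dual filtration
$N^{(\nu)}_\bullet$ that is not generated in degrees at most $\nu$. Fix a
nonprincipal ultrafilter on $\mathbb N$, to which ``almost all'' will refer.
Let $K$ be the corresponding ultrapower of $\C$.

The spaces $N_n^{(\nu)}$ lie in the finite-dimensional space $E_n$. Their
ultraproduct is a $K$-subspace $N_n\subset E_n\otimes K$. Each instance of (D1)
or (D2) is a first-order condition on subspaces of fixed finite-dimensional
spaces. So $N_\bullet$ is a dual filtration for $A\otimes K$.

A simple $A$-bimodule has countable dimension, so its endomorphism algebra is
$\C$ and it stays simple over $K$. Thus $A\otimes K$ has finite length. By
Proposition~\ref{prop:confine}(b), Proposition~\ref{prop:fg} applies over $K$.
So $N_\bullet$ is generated in degrees at most $b$ for some $b$.

Choose bases of $N_0,\dots,N_b$. Their coordinates in $E_b$ lie in a finitely
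generated $\C$-subalgebra $\Lambda\subset K$. Consider the finitely generated
graded $\widetilde A\otimes\Lambda$-module
\[
 \bigoplus_n(A_{\leqslant n}E_b)\,\hbar^n\otimes\Lambda .
\]
Let $\mathcal C$ be its quotient by the submodule generated by the chosen
bases, where the basis of $N_m$ is placed in degree $m$. The associated graded
module of $\mathcal C$ for the $\hbar$-adic filtration is finitely generated
over the commutative algebra $R[\hbar]\otimes\Lambda$, and this filtration is
finite in each degree. By generic freeness, after inverting one nonzero element
of $\Lambda$ we may assume that all the $\Lambda$-modules $\mathcal C_n$ are
projective.

The algebra $\Lambda$ is finitely presented. So for almost all $\nu$ there is a
homomorphism $\Lambda\to\C$ that takes the chosen bases to bases of
$N_0^{(\nu)},\dots,N_b^{(\nu)}$. The fibers of $\mathcal C_n$ over this point
and over $K$ have the same dimension. For each such $\nu$ and all $n$, we get
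\[
 \dim\sum_{m\leqslant b}A_{\leqslant n-m}N_m^{(\nu)}
 =\dim_KN_n=\dim A_{\leqslant n}=\dim N_n^{(\nu)} .
\]
Thus $N_\bullet^{(\nu)}$ is generated in degrees at most $b$ for almost all
$\nu$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Take $b$ as in Proposition~\ref{prop:uniform}. Choose $n_0\geqslant b$ so that
restriction $E_b\to(A_{\leqslant n_0})^*$ is injective, and so that $R$ has
generators and relations in degrees at most $n_0$.

Consider an even short splitting. For $m\leqslant b$, the image of
$N_m\subset E_b$ under restriction is the annihilator of
$A_{m+1}\oplus\cdots\oplus A_{n_0}$. So $A_0,\dots,A_{n_0}$ determine
$N_0,\dots,N_b$. These determine the dual filtration, and hence the splitting.

Now let $*$ and $*'$ be as in the theorem. The algebras $(R,*)$ and $(R,*')$
have the same presentation. So there is a filtered $s$-equivariant isomorphism
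$\theta$ between them that is the identity on $R_{\leqslant n_0}$ and on the
associated graded algebra. The splittings $\bigoplus_nR_n$ and
$\bigoplus_n\theta^{-1}(R_n)$ of $(R,*)\simeq A$ are even and short, and they
agree up to degree $n_0$. Hence they coincide. Then $\theta$ is graded, so it is
the identity, and $*=*'$.

Finally, the structure constants in degrees at most $n_0$ define a generically
finite rational map from the base of any family to a fixed affine space. This
bounds the dimension of the family.
\end{proof}

\subsection{Proof of Theorem \ref{thm:examples}}\label{ssec:examples}

We use two results of Losev. First, if $X$ has a conical symplectic resolution,
then every quantization of $X$ is the algebra of global sections of a
quantization of the resolution. Likewise, every quantization of
$(\h\oplus\h^*)/W$ is a spherical rational Cherednik algebra
\cite[Section 3]{L2}. Second, algebras of these two kinds have finite length as
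bimodules over themselves \cite[Theorem 1.3]{L1}. This gives assumption (2) in
the last two cases of the theorem.

\subsubsection{Covers of nilpotent orbits}

The moment map $X\to\g^*$ is finite and its components lie in $R_2$. This gives
(1). The $s$-invariant part of $A_{\leqslant2}$ is a central extension of the
Lie algebra $R_2$. Since $\g$ is semisimple, the map $\g\to R_2$ lifts to a
homomorphism $U(\g)\to A$. It makes $A$ a finitely generated Harish-Chandra
bimodule. The center of $U(\g)$ maps to $A^{\g}=\C$. A finitely generated
Harish-Chandra bimodule with a central character has finite length \cite{BG}.
This gives (2).

\subsubsection{Hypertoric cones}

Let $X$ be the Hamiltonian reduction of $T^*\C^r$ by a subtorus of
$(\C^\times)^r$. Choose coordinates $u_i,v_i$ of degree one with
$\{u_iv_i,u_i\}=u_i$ and $\{u_iv_i,v_i\}=-v_i$. The algebra $R$ is generated by
the elements $u_iv_i\in R_2$ and by the invariant monomials
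\[
 f_\lambda=\prod_{\lambda_i>0}u_i^{\lambda_i}
 \prod_{\lambda_i<0}v_i^{-\lambda_i},\qquad\lambda\in\Z^r .
\]
The element $h=\sum_i\operatorname{sgn}(\lambda_i)u_iv_i$ is bounded, and
$\{h,f_\lambda\}=(\deg f_\lambda)f_\lambda$. So each $f_\lambda$ is extremal,
and (1) holds.

\subsubsection{The quotients $(\h\oplus\h^*)/W$}

Let $h\in R_2$ be the pairing between $\h$ and $\h^*$. Both $h$ and $-h$ are
bounded. The homogeneous elements of $\C[\h]^W$ are extremal for one of them,
and those of $\C[\h^*]^W$ for the other. Since $R$ is finite over
$\C[\h]^W\otimes\C[\h^*]^W$, assumption (1) holds. This completes the proof of
Theorem~\ref{thm:examples}. \qed

\end{document}
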